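\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathcal{R}}
\newcommand{\FAC}{\operatorname{FAC}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Feg}{\operatorname{Feg}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Coxeter factorizations and the highest root]{Factorizations of Coxeter elements\\ and the coefficients of the highest root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a $q$-analogue of the Chapuy--Stump formula for all Weyl groups and in all genera. It is expressed through the coefficients of the highest root. Its specializations at roots of unity count the factorizations of a Coxeter element into any number of reflections and one regular element. When the extra factor is a parabolic Coxeter element we obtain a product formula, which for the symmetric group is the formula of Goulden, Jackson and Vakil for one-part double Hurwitz numbers. The main step is a uniform determination of the eigenvalues of Frobenius on the Coxeter Deligne--Lusztig variety.
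\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Jackson~\cite{Jac} showed that the factorizations of a long cycle of the symmetric group $\mathcal S_N$ into transpositions have exponential generating function $\frac1{N!}(2\sinh(Nt/2))^{N-1}$. This formula has been extended in two directions. In the first, one allows a further factor of cycle type $(\beta_1,\dots,\beta_k)$, and the resulting numbers are the \emph{one-part double Hurwitz numbers}. Goulden, Jackson and Vakil~\cite{GJV} found that their generating function is a constant multiple of
\begin{equation}\label{eq:GJV}
\big(2\sinh(Nt/2)\big)^{k-1}\prod_{i=1}^k\frac{\sinh(\beta_iNt/2)}{\sinh(Nt/2)}.
\end{equation}

In the second, one changes the group. Let $W$ be an irreducible real reflection group of rank $n$, with set of reflections $\R$, Coxeter element $c$ and Coxeter number $h$. Chapuy and Stump~\cite{CS} proved that
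\begin{equation}\label{eq:CS}
\sum_{\ell\ge0}\frac{t^\ell}{\ell!}\,\#\{(\tau_1,\dots,\tau_\ell)\in\R^\ell:\tau_1\cdots\tau_\ell=c\}=\frac1{|W|}\big(2\sinh(ht/2)\big)^n,
\end{equation}
together with a version for well-generated complex groups. Uniform proofs were given by Michel~\cite{Mic} for Weyl groups and by Douvropoulos~\cite{Dou} in general, and weighted versions are in~\cite{dHR,CD}. Factorizations with factors other than reflections have been counted in minimal length~\cite{KM,Dou17}. In arbitrary length they have been counted family by family, according to the dimensions of the fixed spaces of the factors~\cite{LM}.

In this paper we combine the two directions for Weyl groups. The answer involves data that do not appear in~\eqref{eq:CS}. Let $W$ be the Weyl group of an irreducible root system. Let $a_1,\dots,a_n$ be the coefficients of the highest root in the basis of simple roots, and put $a_0=1$. We call $a_0,\dots,a_n$ the \emph{marks}. For a root of unity $\zeta$, let
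\[
m(\zeta):=\#\{\,0\le i\le n:\ \zeta^{a_i}=1\,\},
\]
and define
\[
\Lambda_W:=\Big\{(\zeta,\nu):\ m(\zeta)>0,\ \ \nu=k-\tfrac{m(\zeta)-1}{2}\ \text{ with } k=0,1,\dots,m(\zeta)-1\Big\}.
\]
This set has $a_0+\dots+a_n=h$ elements. Finally, let
\[
Z_W(q,x):=\sum_{(\zeta,\nu)\in\Lambda_W}e^{\nu x}\prod_{\substack{(\zeta',\nu')\in\Lambda_W\\ (\zeta',\nu')\ne(\zeta,\nu)}}\Big(1-\frac{\zeta q^{\nu}}{\zeta' q^{\nu'}}\Big)^{-1}.
\]
Our main result sums over all tuples of reflections, with a weight that depends on the quotient of their product by $c$. Determinants are taken in the reflection representation.

\begin{theorem}\label{thm:main}
Let $W$ be an irreducible Weyl group. Then, as power series in $t$ whose coefficients are rational functions of $q^{1/2}$,
\[
\sum_{\ell\ge0}\frac{t^\ell}{\ell!}\sum_{(\tau_1,\dots,\tau_\ell)\in\R^\ell}\frac{\det(1-qc)}{\det(1-q\,c^{-1}\tau_1\cdots\tau_\ell)}\;=\;Z_W(q,ht).
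\]
\end{theorem}

The pole of order $n$ at $q=1$ selects the tuples with product $c$, and gives back~\eqref{eq:CS}. The other poles give new counting formulas. For $w\in W$ with centralizer $C_W(w)$, let
\[
\FAC_{W,w}(t):=\sum_{\ell\ge0}\frac{t^\ell}{\ell!}\,\#\big\{(\tau_1,\dots,\tau_\ell,w'):\ \tau_i\in\R,\ w'\text{ conjugate to }w,\ \tau_1\cdots\tau_\ell\, w'=c\big\}.
\]
Let $d_1,\dots,d_n$ be the degrees of $W$, and put
\[
P_W(q,x):=\frac{\prod_i(1-q^{d_i})}{\det(1-qc)}\,Z_W(q,x).
\]
We will see that $P_W(q,x)$ is a polynomial in $q$. An element is \emph{$\xi$-regular} if it has a $\xi$-eigenvector lying on no reflecting hyperplane.

\begin{theorem}\label{thm:regular}
Let $W_J=W_1\times\dots\times W_k$ be a standard parabolic subgroup of rank $|J|$ of an irreducible Weyl group $W$, with the $W_a$ irreducible. Let $w=w_1\cdots w_k$, where $w_a$ is a $\xi_a$-regular element of $W_a$. Then
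\[
\FAC_{W,w}(t)=\frac1{|C_W(w)|}\big(2\sinh(ht/2)\big)^{n-|J|}\prod_{a=1}^kP_{W_a}(\xi_a,ht).
\]
\end{theorem}

Here $h$ is the Coxeter number of $W$ in every factor. Up to conjugation, the theorem covers all regular elements, all involutions and all parabolic Coxeter elements. In the last case the factors simplify. We write $m_a(\zeta)$ for the function $m$ of $W_a$.

\begin{corollary}\label{cor:parabolic}
If $w$ is a Coxeter element of $W_J$, then
\[
\FAC_{W,w}(t)=\frac1{|C_W(w)|}\big(2\sinh(ht/2)\big)^{n-|J|}\prod_{a=1}^k\ \sum_{\zeta}\frac{\sinh\big(m_a(\zeta)\,ht/2\big)}{\sinh(ht/2)}.
\]
\end{corollary}

For $J=\varnothing$ this is~\eqref{eq:CS}. In type $A$ all marks equal $1$, so only $\zeta=1$ contributes and we obtain~\eqref{eq:GJV}. For $w=c$, the coefficient of $t^2$ shows that the number of pairs of reflections for which $\tau_1\tau_2c$ is conjugate to $c$ equals
\[
\frac h{12}\Big(\sum_{i,j,k=0}^n\gcd(a_i,a_j,a_k)-h\Big).
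\]
In type $E_8$ this number is $2250$.

The marks enter through the following statement about the Deligne--Lusztig variety $X$ attached to $c$, for the split group over $\FF_q$ with Weyl group $W$.

\begin{theorem}\label{thm:eigen}
There is a prime power $q_0$ such that, for every power $q$ of $q_0$, the eigenvalues of Frobenius on $H_c^*(X)$ are the $h$ numbers
\[
\zeta\,q^{n/2+\nu},\qquad(\zeta,\nu)\in\Lambda_W.
\]
\end{theorem}

\begin{remark}
Lusztig~\cite[(7.3)]{Lu76} computed these eigenvalues type by type. His lists are monomials that do not depend on $q$, so Theorem~\ref{thm:eigen} in fact holds for every $q$. We have not found their description by marks in the literature. Our proof makes no case distinction and uses none of his tables. Theorem~\ref{thm:eigen} also gives a uniform formula for the distribution of the characters that do not vanish on $c$, which is obtained case by case in~\cite[Proposition~2.6]{Lu24}; see Corollary~\ref{cor:characters}.
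\end{remark}

\begin{remark}
Passing from factorizations to Deligne--Lusztig characters is Michel's idea~\cite{Mic}. Section~\ref{sec:approach} follows it, combining results of Lusztig and of Digne and Michel much as in Geck's notes~\cite{Geck}. The new argument is in Section~\ref{sec:eigen}. It compares a twisted point count with the fixed locus of a cyclic shift. Mizuno~\cite{Miz} describes such fixed loci by means of Steinberg's cross-section, in connection with fusion rings. The numbers of marks divisible by a given integer also occur in the classification of commuting triples in compact Lie groups~\cite{BFM}.
\end{remark}

\begin{remark}
These results fall short of a uniform formula for $\FAC_{W,w}$ for every $w$. Lemma~\ref{lem:restriction} reduces that problem to elements without fixed vectors, and among those we treat only the regular ones. Unlike~\cite{CS}, we also say nothing about non-crystallographic or complex groups.
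\end{remark}

Section~\ref{sec:background} states the results that we quote, and Section~\ref{sec:ranktwo} checks Theorem~\ref{thm:main} directly in rank at most two. Section~\ref{sec:approach} expresses the generating functions through the cohomology of $X$. We prove Theorem~\ref{thm:eigen} in Section~\ref{sec:eigen} and deduce the counting formulas in Section~\ref{sec:proofs}. Appendix~\ref{app} lists the numbers $m(\zeta)$.

\section{Background on Weyl groups and Coxeter varieties}\label{sec:background}

\subsection{Weyl groups}
Let $S$ be the set of simple reflections, and let $c$ be their product in some order. For $J\subseteq S$, let $c_J$ be the subword of $c$ formed by the letters in $J$. We have $|\R|=nh/2$, and we denote this number by $N$. Let $Q\subseteq P$ be the root and weight lattices, $Q^\vee\subseteq P^\vee$ the coroot and coweight lattices, and $f=|P/Q|\le h$. Then $(1-c)P=Q$ and $\det(1-c)=f$; see~\cite[Chapter~VI]{Bou}.

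All characters of $W$ are rational. For $\chi\in\Irr(W)$, the element $\sum_{\tau\in\R}\tau$ acts on the corresponding module by a scalar, which we write as $h\,\nu(\chi)$. For a character $\chi=\chi_1\otimes\dots\otimes\chi_k$ of $W_J=W_1\times\dots\times W_k$ we put $\nu(\chi)=\sum_a\nu(\chi_a)$, each term being computed in its own group $W_a$. The \emph{fake degree} of $\chi\in\Irr(W)$ is the polynomial
\[
\Feg_\chi(q)=\frac{D(q)}{|W|}\sum_{w\in W}\frac{\chi(w)}{\det(1-qw)},\qquad\text{where } D(q):=\prod_i(1-q^{d_i}).
\]
If $w$ is $\xi$-regular, then $\Feg_\chi(\xi)=\chi(w)$ by~\cite[Proposition~4.5]{Spr}. The element $c$ is $e^{2\pi i/h}$-regular.

\subsection{Coxeter varieties}
Let $G$ be the simply connected split group over $\FF_p$ with our root system. Let $B=TU$ be a split Borel subgroup, $Z$ the centre of $G$, and $\dot c\in G(\FF_p)$ a representative of $c$. Let $F$ be the Frobenius map over $\FF_q$, where $q$ is a power of $p$. For $J\subseteq S$, the standard parabolic subgroup has Levi decomposition $L_JU_J$.

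The \emph{Coxeter variety} is $X=\{gB: g^{-1}F(g)\in B\dot cB\}$. We write $X_J$ for the Coxeter variety of $L_J$ attached to $c_J$. Cohomology has coefficients in $\overline\QQ_r$ for a prime $r\ne p$, and we fix an isomorphism $\overline\QQ_r\cong\mathbb C$. We use the following results.

\begin{enumerate}[(A)]
\item \cite{DL,DM91} For $w\in W_J$, let $R^J_w$ be the unipotent Deligne--Lusztig character of $L_J^F$. Thus $R^J_{c_J}=\sum_i(-1)^iH^i_c(X_J)$. The functions
\[
R^J_\chi=\frac1{|W_J|}\sum_{w\in W_J}\chi(w)R_w^J,\qquad\chi\in\Irr(W_J),
\]
are orthonormal, and $R^J_w=\sum_\chi\chi(w)R^J_\chi$. The character $R^S_w$ is Harish-Chandra induced from $R_w^J$. Moreover $R^S_\chi(1)=\Feg_\chi(q)$.

\item \cite[Theorem~6.1]{Lu76} The map $F$ acts semisimply on $H_c^*(X)$, with exactly $h$ distinct eigenvalues $\lambda_1,\dots,\lambda_h$. The eigenspace of $\lambda_j$ lies in a single degree $i_j$ and is an irreducible $G^F$-module $\rho_j$. The $\rho_j$ are pairwise non-isomorphic. With $\varepsilon_j=(-1)^{i_j}$,
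\begin{equation}\label{eq:degree}
\varepsilon_j\,\rho_j(1)=\frac{|G^F|}{\det(q-c)}\cdot\frac1{\lambda_j\prod_{i\ne j}(\lambda_j-\lambda_i)},
\end{equation}
where $|G^F|=q^N\prod_i(q^{d_i}-1)$.

\item \cite[Sections~1 and~2]{Lu76} The variety $X_J$ is smooth and affine of dimension $|J|$, and its closure is smooth and projective. The boundary has strata indexed by the proper subsets $K\subset J$, whose cohomology is Harish-Chandra induced from that of $X_K$. By iterating~\cite[Corollary~2.10]{Lu76}, there is an isomorphism of graded $L_J^F$-modules, compatible with $F$,
\begin{equation}\label{eq:quotient}
H_c^*(X)^{U_J^F}\cong H^*_c(X_J)\otimes H_c^*(\mathbb G_m)^{\otimes(n-|J|)}.
\end{equation}
Here $H_c^*(\mathbb G_m)$ has eigenvalue $1$ in degree $1$ and eigenvalue $q$ in degree $2$.

\item \cite[Chapter~III]{DM85}; see also~\cite[Section~1]{Geck}. To each unipotent character $\rho$ of $L_J^F$ is attached a root of unity $\omega_\rho$ such that, for $g\in L_J^F$ and $s\ge1$,
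\[
\sum_i(-1)^i\Tr\big(gF^s\mid H^i_c(X_J)\big)=\sum_{\chi\in\Irr(W_J)}\chi_{q^s}(T_{c_J})\sum_\rho\langle R^J_\chi,\rho\rangle\,\omega_\rho^s\,\rho(g).
\]
Here $\chi_u$ is the character of the Iwahori--Hecke algebra with parameter $u$. Its value on a Coxeter element is
\[
\chi_u(T_{c_J})=\chi(c_J)\,u^{|J|/2+\nu(\chi)};
\]
see~\cite[Section~9.2]{GP}.

\item \cite[Theorem~1.4 and~8.9]{St}, \cite{HL}. There is a closed subvariety $\Sigma\subseteq U\dot cU$ that consists of regular elements of $G$ and meets each regular conjugacy class exactly once. The map $U\times\Sigma\to U\dot cU$, $(u,y)\mapsto uyu^{-1}$, is an isomorphism.
\end{enumerate}

\section{Direct proof in rank at most two}\label{sec:ranktwo}

This section is not used later. It shows what Theorem~\ref{thm:main} says in the smallest cases.

In type $A_1$ we have $c=-1$ and $\Lambda_W=\{(1,\pm\frac12)\}$. The theorem reads
\[
\cosh t+\frac{1+q}{1-q}\sinh t=\frac{e^t}{1-q}+\frac{e^{-t}}{1-q^{-1}},
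\]
which is true.

In rank two, $W$ is dihedral of order $2h$ with $h\in\{3,4,6\}$. Put $\delta=\det(1-qc)$. For odd $\ell$, the element $c^{-1}\tau_1\cdots\tau_\ell$ is a reflection. For even $\ell>0$, it is uniformly distributed on the rotations, over which the mean of $\det(1-qw)^{-1}$ is $\frac{1+q^h}{(1-q^2)(1-q^h)}$. The left side of the theorem is therefore
\[
\frac{\delta\,(e^{ht}+q^he^{-ht})}{(1-q^2)(1-q^h)}+\text{a term independent of }t.
\]

The marks are $(1,1,1)$, $(1,1,2)$ or $(1,2,3)$. In each case $\Lambda_W$ consists of $(1,-1)$, $(1,0)$, $(1,1)$ and the pairs $(\zeta,0)$ with $\zeta^h=1$ and $\zeta\ne1,e^{\pm2\pi i/h}$. So the coefficient of $e^{ht}$ in $Z_W(q,ht)$ is $\delta/\big((1-q^2)(1-q^h)\big)$. The coefficient of $e^{-ht}$ is obtained from it by inverting $q$. These agree with the left side. The remaining terms agree as well, since both sides equal $1$ at $t=0$; for the right side this is Lagrange interpolation.

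\section{A cohomological approach to the main theorems}\label{sec:approach}

For $J\subseteq S$ and $w\in W_J$, define
\[
\Theta_J(w,x):=\sum_{\chi\in\Irr(W_J)}\chi(c_J)\,\chi(w)\,e^{\nu(\chi)x}.
\]
This function is multiplicative over the irreducible components of $W_J$. Expanding a class function $\varphi$ on $W$ in irreducible characters gives the Frobenius formula
\begin{equation}\label{eq:frobenius}
\sum_{\ell\ge0}\frac{t^\ell}{\ell!}\sum_{\tau\in\R^\ell}\varphi(c^{-1}\tau_1\cdots\tau_\ell)=\sum_{\chi\in\Irr(W)}\langle\varphi,\chi\rangle\,\chi(c)\,e^{\nu(\chi)ht}.
\end{equation}
Taking for $\varphi$ the indicator function of the class of $w$, we get
\begin{equation}\label{eq:FACTheta}
\FAC_{W,w}(t)=\frac{\Theta_S(w,ht)}{|C_W(w)|}.
\end{equation}

For an eigenvalue $\lambda$ of $F$ on $H^*_c(X_J)$, let $[H_\lambda]$ be the alternating sum of the generalized $\lambda$-eigenspaces, viewed as a virtual character of $L_J^F$. Define the real number $\nu(\lambda)$ by $|\lambda|=q^{|J|/2+\nu(\lambda)}$, and put
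\[
\Psi_J(x):=\sum_\lambda e^{\nu(\lambda)x}\,[H_\lambda].
\]

\begin{lemma}\label{lem:Psi}
We have
\[
\Psi_J(x)=\sum_{\chi\in\Irr(W_J)}\chi(c_J)\,e^{\nu(\chi)x}R^J_\chi,
\]
and hence $\Theta_J(w,x)=\langle\Psi_J(x),R^J_w\rangle$. Moreover, each $\lambda_j/|\lambda_j|$ is a root of unity.
\end{lemma}

\begin{proof}
Let $\rho$ be a unipotent character of $L_J^F$. By (D), for all $s\ge1$,
\[
\sum_\lambda\langle[H_\lambda],\rho\rangle\,\lambda^s=\sum_\chi\chi(c_J)\langle R^J_\chi,\rho\rangle\,\big(\omega_\rho\,q^{|J|/2+\nu(\chi)}\big)^s.
\]
Distinct geometric sequences are linearly independent. Therefore $\langle[H_\lambda],\rho\rangle$ is the sum of the numbers $\chi(c_J)\langle R^J_\chi,\rho\rangle$ over those $\chi$ with $\omega_\rho q^{|J|/2+\nu(\chi)}=\lambda$. These $\chi$ satisfy $\nu(\chi)=\nu(\lambda)$. Multiplying by $e^{\nu(\lambda)x}\rho$ and summing over $\lambda$ and $\rho$ gives the first identity. The second follows from (A).

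For $J=S$ we have $\langle[H_{\lambda_j}],\rho_j\rangle=\varepsilon_j\neq0$. Hence $\lambda_j/|\lambda_j|=\omega_{\rho_j}$.
\end{proof}

\begin{lemma}\label{lem:restriction}
For $w\in W_J$ we have $\Theta_S(w,x)=\big(2\sinh(x/2)\big)^{n-|J|}\,\Theta_J(w,x)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:quotient}, the Harish-Chandra restriction of $\Psi_S(x)$ to $L_J^F$ is $(e^{x/2}-e^{-x/2})^{n-|J|}\Psi_J(x)$. Pair this with $R^J_w$. The result follows from adjunction, (A) and Lemma~\ref{lem:Psi}.
\end{proof}

\section{The eigenvalues of Frobenius}\label{sec:eigen}

We prove Theorem~\ref{thm:eigen} in three steps. Step~1 arranges the eigenvalues in strings. Step~2 finds their arguments, with multiplicities, by reducing modulo a prime divisor of $q-1$. Step~3 shows that different strings have different arguments.

\step{1} The \emph{cuspidal rank} of an irreducible character $\rho$ of $G^F$ is the number $|J|$, where $\rho$ lies in the Harish-Chandra series of a cuspidal character of $L_J^F$. The Harish-Chandra restriction of $\rho$ to a split Levi subgroup of smaller semisimple rank is zero.

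\begin{lemma}\label{lem:strings}
The set $\{\lambda_1,\dots,\lambda_h\}$ is a disjoint union of \emph{strings}
\[
\big\{\,\omega\,q^{(n+1-m)/2+k}:\ 0\le k<m\,\big\},
\]
where $\omega$ is a root of unity and $m\ge1$. The eigenspaces belonging to a string of length $m$ have cuspidal rank $n+1-m$.
\end{lemma}

\begin{proof}
By (C), the cohomology of the boundary of $X_J$ has no cuspidal constituent. So the cuspidal part of $H^i_c(X_J)$ is isomorphic to that of $H^i(\overline X_J)$, and it is pure of weight $i$. It vanishes for $i<|J|$, because $X_J$ is smooth and affine. By Poincar\'e duality on $\overline X_J$, it also vanishes for $i>|J|$.

Fix $j$, and choose $J$ minimal such that $\rho_j^{U_J^F}\ne0$. Let $\theta$ be an irreducible constituent of this $L_J^F$-module; it is cuspidal. By~\eqref{eq:quotient}, $\theta$ occurs in $H_c^*(X_J)$ with an eigenvalue $\lambda$ such that $\lambda_j=\lambda q^{k}$ for some $0\le k\le n-|J|$. By the previous paragraph, it occurs in degree $|J|$, and $|\lambda|=q^{|J|/2}$.

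Now apply~\eqref{eq:quotient} again. For every $k$ with $0\le k\le n-|J|$, the character $\theta$ occurs in $H_c^{n+k}(X)^{U_J^F}$ with eigenvalue $\lambda q^k$. Thus $\lambda q^k$ is one of the $\lambda_i$. Its eigenspace is irreducible, so it lies in degree $n+k$ and has cuspidal rank $|J|$. These eigenvalues form a string of length $m=n-|J|+1$ that contains $\lambda_j$. The number $\omega=\lambda/|\lambda|$ is a root of unity by Lemma~\ref{lem:Psi}.

A single member of such a string determines $|J|$ through its cuspidal rank, and $k$ through its degree. It therefore determines $\lambda$ and the whole string. So two strings are equal or disjoint.
\end{proof}

\step{2} From now on we fix a prime $p>2h$. We first construct some auxiliary varieties over $\FF_p$. For $h\le s\le2h$, let
\[
Y_s:=\{(x_0,\dots,x_{s-1})\in(B\dot cB)^s:\ x_0x_1\cdots x_{s-1}=1\}.
\]
Let $\sigma$ be the cyclic shift $(x_0,\dots,x_{s-1})\mapsto(x_{s-1},x_0,\dots,x_{s-2})$. The torus $T/Z$ acts on $Y_s$ by simultaneous conjugation, and this action commutes with $\sigma$.

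The double coset $B\dot cB$ is the disjoint union of the sets $U\dot c\,bU$ with $b\in T$. Conjugation by $t\in T$ multiplies $b$ by $\dot c^{-1}t\dot c\,t^{-1}$. Since $(1-c)P=Q$, the map $t\mapsto\dot c^{-1}t\dot c\,t^{-1}$ is an isomorphism $T/Z\to T$. Therefore
\[
Y_s\cong(T/Z)\times M_s,\qquad\text{where } M_s:=\{x\in Y_s:\ x_0\in U\dot cU\}.
\]
We identify $M_s$ with the quotient of $Y_s$ by $T/Z$. It inherits the automorphism $\sigma$, whose order divides $s$.

Let $\hh_k$ denote the complete homogeneous symmetric polynomial of degree $k$.

\begin{lemma}\label{lem:count}
For every power $q$ of $p$,
\[
|M_s^{\sigma F}|=\frac{q^{sN}\,(1+q+\dots+q^{s-1})^n}{\det(q-c)}\;\hh_{s-h}(\lambda_1,\dots,\lambda_h).
\]
\end{lemma}

\begin{proof}
A point of $Y_s^{\sigma F}$ is given by an element $x_0\in B\dot cB$ such that $x_0F(x_0)\cdots F^{s-1}(x_0)=1$. By Lang's theorem $x_0=g^{-1}F(g)$, where $g$ is unique up to left multiplication by $G^F$. The two conditions on $x_0$ become $gB\in X$ and $F^s(g)=g$. Hence
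\[
|Y_s^{\sigma F}|=\frac{|X^{F^s}|\cdot|B^{F^s}|}{|G^F|},\qquad\text{with } |B^{F^s}|=q^{sN}(q^s-1)^n.
\]
By Lang's theorem again, each $\sigma F$-stable orbit of $T/Z$ contains exactly $(q-1)^n$ fixed points of $\sigma F$. So $|M_s^{\sigma F}|=|Y_s^{\sigma F}|/(q-1)^n$. Finally, the Lefschetz formula and~\eqref{eq:degree} give
\[
\frac{|X^{F^s}|}{|G^F|}=\frac1{\det(q-c)}\sum_j\frac{\lambda_j^{s-1}}{\prod_{i\ne j}(\lambda_j-\lambda_i)}=\frac{\hh_{s-h}(\lambda_1,\dots,\lambda_h)}{\det(q-c)}.\qedhere
\]
\end{proof}

Let $K_s$ be the number of tuples $(k_0,\dots,k_n)$ of positive integers with $\sum_ia_ik_i=s$. Equivalently,
\begin{equation}\label{eq:kac}
\sum_{k\ge0}K_{h+k}\,z^k=\prod_{i=0}^n\frac1{1-z^{a_i}}.
\end{equation}

\begin{lemma}\label{lem:euler}
The fixed locus $M_s^\sigma$ has Euler characteristic $s^nK_s/f$.
\end{lemma}

\begin{proof}
The orbit of a point $x\in M_s$ is stable under $\sigma$ exactly when there is $t\in T$ with $x_{i+1}=t^{-1}x_it$ for all $i$ modulo $s$. The class of $t$ in $T/Z$ is then unique. Since $T/Z$ acts freely on $B\dot cB$, this condition means that $t^s\in Z$ and $x_i=t^{-i}x_0t^i$. The product of the $x_i$ is then $(x_0t^{-1})^st^s$. Setting $y=x_0t^{-1}$, we see that $M_s^\sigma$ is the disjoint union of the closed sets
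\[
\{\,y\in U\dot c\,t^{-1}U:\ y^s=t^{-s}\,\},
\]
where $t$ runs over representatives modulo $Z$ of the elements of $T$ with $t^s\in Z$.

For $z\in Z$, let $k(z)$ be the number of regular conjugacy classes of elements $y\in G$ with $y^s=z$. The set $U\dot c\,t^{-1}U$ is conjugate under $T$ to $U\dot cU$. By (E), the closed set attached to $t$ is therefore a disjoint union of $k(t^{-s})$ copies of the affine space $U$. Each $z\in Z$ equals $t^{-s}$ for exactly $s^n$ elements $t\in T$, and $|Z|=f$. The Euler characteristic is thus $\frac{s^n}f\sum_{z\in Z}k(z)$.

As $p$ does not divide $sf$, an element $y$ with $y^s\in Z$ is semisimple. So $\sum_zk(z)$ counts the $W$-orbits of elements $y\in T$ with $y^s\in Z$ on which no root is trivial. The group $\{y\in T:y^s\in Z\}$ is $W$-isomorphic to $\frac1sP^\vee/Q^\vee$. The orbits in question therefore correspond to the points $v\in\frac1sP^\vee$ of the open fundamental alcove. Put $k_i=s\,\alpha_i(v)$ for the simple roots $\alpha_1,\dots,\alpha_n$, and $k_0=s-\sum_{i\ge1}a_ik_i$. These coordinates show that there are $K_s$ such points.
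\end{proof}

We now choose $r$ and $q_0$. For each $0\le b\le n$, fix a direct summand $\Gamma_b$ of rank $b$ of $Q^\vee$ in general position, so that any $b$ linearly independent roots remain linearly independent on $\Gamma_b$. This gives finitely many nonzero $b\times b$ determinants. Let $r>2h$ be a prime, different from $p$, that divides none of them. Let $\rr$ be the maximal ideal of the ring of integers of $\overline\QQ_r$.

The eigenvalues $\alpha$ of the Frobenius map over $\FF_p$ on the spaces $H_c^*(M_s)$, for $h\le s\le 2h$, are $r$-adic units. Choose an even integer $u>0$ such that $\alpha^u\equiv1\pmod\rr$ for all of them, and such that $p^{u/2}\equiv1\pmod r$. Put $q_0=p^u$. For the rest of this section $q$ is a power of $q_0$. Then $q^{1/2}$ is an integer congruent to $1$ modulo $r$.

\begin{lemma}\label{lem:arguments}
Let $\omega_j=\lambda_j/|\lambda_j|$. Each root of unity $\zeta$ occurs exactly $m(\zeta)$ times among $\omega_1,\dots,\omega_h$.
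\end{lemma}

\begin{proof}
The map $\sigma F$ is a Frobenius map for a twisted rational structure on $M_s$. So $|M_s^{\sigma F}|$ is its alternating trace on $H_c^*(M_s)$. The maps $\sigma$ and $F$ commute, $\sigma$ has finite order, and all eigenvalues of $F$ are congruent to $1$. This trace is therefore congruent modulo $\rr$ to the alternating trace of $\sigma$. The order of $\sigma$ is prime to $p$, so the latter trace is the Euler characteristic of $M_s^\sigma$ by~\cite[Theorem~3.2]{DL}.

Lemmas~\ref{lem:count} and~\ref{lem:euler} now give
\[
\frac{s^n}f\,\hh_{s-h}(\lambda_1,\dots,\lambda_h)\equiv\frac{s^n}f\,K_s\pmod\rr\qquad(h\le s\le2h).
\]
Both $s$ and $f$ are prime to $r$. By~\eqref{eq:kac}, the polynomials $\prod_j(1-\lambda_jz)$ and $\prod_i(1-z^{a_i})$ are congruent modulo $\rr$ and $z^{h+1}$. Both have degree $h$, so they are congruent modulo $\rr$. By Lemma~\ref{lem:strings}, $|\lambda_j|$ is a power of $q^{1/2}$, so $\lambda_j\equiv\omega_j$. We conclude that
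\begin{equation}\label{eq:congruence}
\prod_{j=1}^h(1-\omega_jz)\equiv\prod_{i=0}^n(1-z^{a_i})=\prod_\zeta(1-\zeta z)^{m(\zeta)}\pmod\rr.
\end{equation}

By Lemma~\ref{lem:count}, the numbers $\hh_k(\lambda_1,\dots,\lambda_h)$ are rational for $0\le k\le h$. Hence $\prod_j(1-\lambda_jz)$ has rational coefficients. Each $\omega_j$ therefore has degree at most $h<r-1$ over $\QQ$, so its order is prime to $r$. The same holds for each $\zeta$ with $m(\zeta)>0$. Distinct roots of unity of order prime to $r$ remain distinct modulo $\rr$, so~\eqref{eq:congruence} is an equality.
\end{proof}

\step{3} Let $v$ be the $r$-adic valuation with $v(r)=1$, and let $e=v(q-1)$.

\begin{lemma}\label{lem:divisible}
If an irreducible character $\rho$ of $G^F$ has cuspidal rank $b$, then $v(\rho(1))\ge be$.
\end{lemma}

\begin{proof}
Let $\mu\subseteq\FF_q^\times$ be the subgroup of order $r^e$. Let $A=\Gamma_b\otimes\mu$, a subgroup of order $r^{be}$ of $T^F=Q^\vee\otimes\FF_q^\times$. Take $a\in A$ with $a\ne1$. By the choice of $r$, any $b$ linearly independent roots define an injective map $A\to\mu^b$. So the roots that are trivial on $a$ span a subspace of dimension less than $b$.

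Let $L\supseteq T$ be the split Levi subgroup whose roots are those lying in this subspace. Let $V$ be the unipotent radical of an $F$-stable parabolic subgroup with Levi factor $L$. No root of $V$ is trivial on $a$, so every element of $aV^F$ is conjugate to $a$ under $V^F$. Averaging $\rho$ over $aV^F$ shows that $\rho(a)$ is the trace of $a$ on the $V^F$-invariants of $\rho$. These invariants vanish, because $L$ has semisimple rank less than $b$.

Thus $\rho$ vanishes on $A\setminus\{1\}$, and $|A|$ divides $\rho(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eigen}]
Let $\lambda_j$ lie in a string of length $m$, and take valuations in~\eqref{eq:degree}. We have $v(q^d-1)=e$ for $1\le d\le h$, and $\det(q-c)\equiv f\not\equiv0\pmod r$. So the first factor in~\eqref{eq:degree} has valuation $ne$. Each of the other $m-1$ members $\lambda_i$ of the string satisfies $v(\lambda_j-\lambda_i)=e$. Hence
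\[
v(\rho_j(1))=(n+1-m)\,e-\sum_{\lambda_i\text{ outside the string}}v(\lambda_j-\lambda_i).
\]
All terms of the last sum are nonnegative. By Lemmas~\ref{lem:strings} and~\ref{lem:divisible}, they must all be zero.

If $\omega_i=\omega_j$, then $\lambda_i\equiv\lambda_j\pmod\rr$, so $\lambda_i$ belongs to the string of $\lambda_j$. Thus each root of unity $\zeta$ is the argument of at most one string. By Lemma~\ref{lem:arguments}, this string exists exactly when $m(\zeta)>0$, and its length is $m(\zeta)$. Its members are the numbers $\zeta q^{n/2+\nu}$ with $(\zeta,\nu)\in\Lambda_W$.
\end{proof}

\section{Proof of the counting formulas}\label{sec:proofs}

For $q$ a power of $q_0$, write $\lambda_j=\zeta_jq^{n/2+\nu_j}$, where $(\zeta_j,\nu_j)$ runs over $\Lambda_W$. By (B),
\begin{equation}\label{eq:PsiS}
\Psi_S(x)=\sum_{j=1}^h\varepsilon_j\,e^{\nu_jx}\rho_j\qquad\text{and}\qquad R^S_c=\sum_{j=1}^h\varepsilon_j\,\rho_j.
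\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The $\nu_j$ sum to zero. Comparing leading coefficients in $\prod_j(1-\zeta_jz)=\prod_i(1-z^{a_i})$ gives $\prod_j\zeta_j=(-1)^{n+h+1}$. Hence $\prod_j\lambda_j=(-1)^{n+h+1}q^N$, and
\[
\lambda_j\prod_{i\ne j}(\lambda_j-\lambda_i)=(-1)^nq^N\prod_{i\ne j}(1-\lambda_j/\lambda_i).
\]
We also have $|G^F|=(-1)^nq^ND(q)$ and $\det(q-c)=\det(1-qc)$. So~\eqref{eq:degree} becomes
\[
\varepsilon_j\,\rho_j(1)=\frac{D(q)}{\det(1-qc)}\prod_{i\ne j}(1-\lambda_j/\lambda_i)^{-1}.
\]
Now evaluate $\Psi_S(x)$ at the identity of $G^F$, once by Lemma~\ref{lem:Psi} and once by~\eqref{eq:PsiS}. This gives
\begin{equation}\label{eq:fake}
\sum_{\chi\in\Irr(W)}\chi(c)\,\Feg_\chi(q)\,e^{\nu(\chi)x}=P_W(q,x).
\end{equation}
Both sides are finite sums of exponentials in $x$ whose coefficients are rational functions of $q^{1/2}$. They agree for infinitely many values of $q^{1/2}$, hence identically. In particular, $P_W(q,x)$ is a polynomial in $q$.

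Finally, apply~\eqref{eq:frobenius} to $\varphi(w)=\det(1-qc)/\det(1-qw)$. We have $\langle\varphi,\chi\rangle=\det(1-qc)\Feg_\chi(q)/D(q)$. By~\eqref{eq:fake}, the right side of~\eqref{eq:frobenius} is $Z_W(q,ht)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
By~\eqref{eq:FACTheta} and Lemma~\ref{lem:restriction},
\[
\FAC_{W,w}(t)=\frac1{|C_W(w)|}\big(2\sinh(ht/2)\big)^{n-|J|}\,\Theta_J(w,ht).
\]
The function $\Theta_J$ is multiplicative over the components $W_a$. Apply~\eqref{eq:fake} to the group $W_a$ and set $q=\xi_a$. Since $\Feg_\chi(\xi_a)=\chi(w_a)$, the factor attached to $W_a$ is $P_{W_a}(\xi_a,ht)$.
\end{proof}

\begin{corollary}\label{cor:characters}
For every irreducible Weyl group $W$,
\[
\sum_{\chi\in\Irr(W)}\chi(c)^2\,e^{\nu(\chi)x}=\sum_\zeta\frac{\sinh\big(m(\zeta)x/2\big)}{\sinh(x/2)}.
\]
\end{corollary}

\begin{proof}
The left side is $\Theta_S(c,x)=\langle\Psi_S(x),R^S_c\rangle$. The $\rho_j$ are distinct irreducible characters, so~\eqref{eq:PsiS} shows that this equals $\sum_{(\zeta,\nu)\in\Lambda_W}e^{\nu x}$. Summing over $\nu$ for each $\zeta$ gives the right side.
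\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:parabolic}]
In the proof of Theorem~\ref{thm:regular}, evaluate each factor of $\Theta_J(c_J,ht)$ by applying Corollary~\ref{cor:characters} to $W_a$.
\end{proof}

\appendix
\section{The numbers $m(\zeta)$ for the irreducible root systems}\label{app}

The value $m(\zeta)$ depends only on the order of $\zeta$, and it vanishes when this order exceeds $6$. The last six columns of the table are indexed by that order. Exponents in the column of marks denote multiplicities.

\[
\begin{array}{c||c|c||c|c|c|c|c|c}
\text{type}&h&\text{marks}&1&2&3&4&5&6\\\hline\hline
A_n&n+1&1^{n+1}&n+1&0&0&0&0&0\\
B_n,\,C_n&2n&1^2\,2^{n-1}&n+1&n-1&0&0&0&0\\
D_n&2n-2&1^4\,2^{n-3}&n+1&n-3&0&0&0&0\\
G_2&6&1\,2\,3&3&1&1&0&0&0\\
F_4&12&1\,2^2\,3\,4&5&3&1&1&0&0\\
E_6&12&1^3\,2^3\,3&7&3&1&0&0&0\\
E_7&18&1^2\,2^3\,3^2\,4&8&4&2&1&0&0\\
E_8&30&1\,2^2\,3^2\,4^2\,5\,6&9&5&3&2&1&1
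\end{array}
\]

For $E_8$, Corollary~\ref{cor:characters} gives the following values.
\[
\begin{array}{c||c|c|c|c|c|c}
\nu&0&\pm\frac12&\pm1&\pm2&\pm3&\pm4\\\hline
\sum_{\nu(\chi)=\nu}\chi(c)^2&10&2&4&2&1&1
\end{array}
\]
They agree with the list of the $30$ characters that do not vanish on $c$ in~\cite[2.12]{Lu24}.

\end{document}
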